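\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{rem}{Remark}[section]
\newtheorem{main}{Main Theorem}
\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\PP}{\mathbf{C}P^1}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\HH}{\mathcal{H}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title{Genus and gonality of minimal surfaces in flat $3$-tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Shoda proved that a trigonal minimal surface in a flat $3$-torus has genus $1$ (mod $3$), and asked about obstructions for other gonalities $d$. We first show that an embedded trigonal minimal surface has genus exactly $4$. We then find all genera of immersed $d$-gonal minimal surfaces whenever $d\geq 3$ is divisible by $2$ or $3$. They are $4,7,10,\dots$ for $d=3$, and all $g\geq 2d-3$ for $d\geq 4$.
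\end{abstract}
\maketitle

\section{Introduction}

Let $M$ be a compact connected Riemann surface of genus $g\geq2$, and let $\R^3/\Lambda$ be a flat torus. Conformal minimal immersions of $M$ into $\R^3/\Lambda$ are described by the following classical result (see \cite{Me}).

\begin{thm}[Weierstrass representation]\label{W}
Up to translations, the conformal minimal immersions $f:M\to\R^3/\Lambda$ are the maps
\[f(p)=\Re\int_{p_0}^p(\omega_1,\omega_2,\omega_3),\]
where the $\omega_j$ are holomorphic differentials without a common zero, $\sum\omega_j^2=0$, and the real parts of the periods of $(\omega_1,\omega_2,\omega_3)$ lie in $\Lambda$.
\end{thm}

Every such triple can be written as
\begin{equation}\label{spin}
(\omega_1,\omega_2,\omega_3)=\bigl(s_1^2-s_2^2,\,-i(s_1^2+s_2^2),\,2s_1s_2\bigr),
\end{equation}
where $s_1,s_2$ are holomorphic sections, without a common zero, of a square root $L$ of the canonical bundle $K$ (see \cite{KS}). We call $L$ the spin bundle of $f$.

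The gonality of $M$ is the least degree $d$ of a non-constant meromorphic function on $M$. The surface is hyperelliptic if $d=2$ and trigonal if $d=3$. Every compact Riemann surface satisfies
\begin{equation}\label{BN}
g\geq 2d-3
\end{equation}
(see \cite{ACGH}). We ask which pairs $(g,d)$ belong to minimal surfaces in flat $3$-tori.

For $d=2$ the answer is known. Meeks \cite{Me} showed that $g$ is odd, and that $g=3$ if the surface is embedded. All odd $g\geq3$ occur for immersions \cite{Pi}, \cite[Theorem 1.5]{BP}. Shoda \cite{Sh2} raised the question for $d>2$ and proved that $d=3$ forces $g\equiv1\pmod 3$. He listed examples for $g=4$ (see \cite{Sh1}) and $g=10$.

At the other end of the range, Pirola \cite{Pi} proved that the conformal classes of minimal surfaces are dense among the curves with a vanishing theta-null. Bastianelli and Pirola \cite{BP} proved the analogue for odd spin structures. Together with Bud's theorem \cite{Bu} on the gonality of a general curve in a stratum of differentials, Pirola's result gives the pairs with $g=2d-3$ or $2d-2$, for which $d$ is the generic gonality. Traizet \cite{Tr} constructed embedded surfaces of arbitrarily large genus in every flat $3$-torus, but his theorem does not address gonality.

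Our first result replaces Shoda's congruence by an equality when the surface is embedded.

\begin{main}\label{M1}
The spin bundle $L$ of a conformal minimal embedding $f:M\to\R^3/\Lambda$ of genus $g\geq 2$ satisfies $h^0(L)=2$. Consequently, $M$ is trigonal if and only if $g=4$.
\end{main}

\begin{rem}
Genus $4$ is attained by Schoen's I-WP surface \cite{Ka}. A trigonal surface of genus $10$, such as the one listed under this name in \cite[Remark 1.1]{Sh2}, can only be immersed.
\end{rem}

The proof uses the spinorial Reilly formula, in the spirit of Hijazi, Montiel and Zhang \cite{HMZ}, \cite{HM}. We apply it on both sides of the surface at once, so that no boundary value problem has to be solved.

Our second result answers Shoda's question for every gonality divisible by $2$ or $3$. His congruence is the only obstruction for $d=3$. For the other such $d$ there is no obstruction beyond \eqref{BN}.

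\begin{main}\label{M2}
Let $d\geq3$ be divisible by $2$ or by $3$. The following are equivalent.
\begin{enumerate}
\item[(a)] Some Riemann surface of genus $g$ and gonality $d$ has a conformal minimal immersion into a flat $3$-torus.
\item[(b)] Some Riemann surface of genus $g$ and gonality $d$ has a conformal minimal immersion into the cubic torus $\R^3/\Z^3$.
\item[(c)] Either $d=3$ and $g=3r+1$ with $r\geq1$, or $d\geq4$ and $g\geq2d-3$.
\end{enumerate}
\end{main}

Call an immersion \emph{primitive} if it does not factor through a covering of Riemann surfaces of degree greater than one. Our examples are primitive, except those with $d=3$ and $g\geq10$, which cover a surface of genus $4$.

\begin{rem}
We do not settle the case in which $d$ is prime to $6$ and $g\geq 2d-1$. In that range of genera our method uses a rotation of the lattice whose order divides $d$.
\end{rem}

The construction combines several known ideas. As in \cite{Pi} and \cite{AP}, we close the periods by finding rational points in the image of a real period map. We control this map in a limit of the L\'opez--Ros deformation \cite{LR}. We raise the genus by bubbling handles on an abelian differential, as in \cite{KZ}. We bound the gonality by limit linear series \cite{EH}; see \cite{Bu} and \cite{Sc} for related degenerations.

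\section{Topological obstructions to trigonal minimal surfaces}

We begin with a lemma which contains the congruences of Meeks and Shoda. We include a short proof because we also need the value of $h^0(L)$.

\begin{lem}\label{split}
Let $L$ be a base-point-free line bundle on $M$ with $L^2=K$, and let $u:M\to\PP$ have degree $d\in\{2,3\}$. Then $g-1=dr$ and $h^0(L)=r+1$ for some $r\geq1$.
\end{lem}

\begin{proof}
Write $u_*L=\bigoplus_{j=1}^d\OO(a_j)$. Duality gives
\[(u_*L)^\vee\otimes\OO(-2)\cong u_*(K\otimes L^{-1})=u_*L,\]
so the list of the $a_j$ is invariant under $a\mapsto-2-a$. Since $d\leq3$ and $h^0(L)>0$, exactly one $a_j$ is non-negative. Call it $r$. Then $H^0(L)=s\cdot u^*H^0(\OO(r))$ for a section $s$ of $L\otimes u^*\OO(-r)$. As $L$ has no base points, $s$ has no zeros. Hence $g-1=\deg L=dr$.
\end{proof}

\begin{proof}[Proof of Main Theorem \ref{M1}]
Since $\deg L>0$ and $s_1,s_2$ have no common zero, $[s_1:s_2]$ is non-constant. So $h^0(L)\geq2$, and we must prove the reverse inequality.

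Let $\tau_1,\tau_2,\tau_3$ be the Pauli matrices, and put
\[\mathcal D=\sum_j\tau_j\partial_j,\qquad
dX=\sum_j\tau_j\,dx_j=\begin{pmatrix}dx_3&dx_1-i\,dx_2\\ dx_1+i\,dx_2&-dx_3\end{pmatrix}.\]
The relation $\tau_j\tau_l=\delta_{jl}+i\sum_n\varepsilon_{jln}\tau_n$ shows that every smooth $\C^2$-valued function $\psi$ satisfies
\begin{equation}\label{reilly}
(|\nabla\psi|^2-|\mathcal D\psi|^2)\,dx_1\wedge dx_2\wedge dx_3=i\,d(\psi^*\,dX\wedge d\psi),
\end{equation}
where $\psi^*$ is the conjugate transpose. By \eqref{spin}, the restriction of $dX$ to $M$ is
\[dX=\begin{pmatrix}s_2\\ s_1\end{pmatrix}(s_1,\,-s_2)+\begin{pmatrix}\bar s_1\\ -\bar s_2\end{pmatrix}(\bar s_2,\,\bar s_1).\]
For $t\in H^0(L)$ define a smooth function $\varphi:M\to\C^2$ by
\[\varphi=\frac{t}{|s_1|^2+|s_2|^2}\begin{pmatrix}\bar s_1\\ -\bar s_2\end{pmatrix}.\]
Then $dX\,\varphi=(s_2t,\,s_1t)^T$ is a pair of holomorphic differentials. Therefore, on $M$,
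\begin{equation}\label{closed}
dX\wedge d\varphi=0,\qquad d(\varphi^*dX)=0.
\end{equation}

The embedded surface $M$ is two-sided. Cut the torus along $M$ to obtain a compact manifold $\Omega$ whose boundary consists of two copies of $M$. Using a collar, choose a smooth $\tilde\varphi:\Omega\to\C^2$, depending linearly on $t$, which equals $\varphi$ on one copy and $0$ on the other.

Let $u$ be a smooth $\C^2$-valued function on the torus, and let $\psi=u+\tilde\varphi$. By \eqref{reilly} and Stokes' theorem,
\[\int_\Omega(|\nabla\psi|^2-|\mathcal D\psi|^2)
=\pm i\int_M\bigl((u+\varphi)^*dX\wedge d\varphi+\varphi^*dX\wedge du\bigr).\]
The right side vanishes by \eqref{closed}. By density,
\begin{equation}\label{energy}
\int_\Omega|\nabla\psi|^2=\int_\Omega|\mathcal D\psi|^2
\end{equation}
for every $u\in W^{1,2}(\R^3/\Lambda,\C^2)$.

Suppose that $t$ lies in the kernel of the linear map
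\[H^0(L)\longrightarrow\C^2,\qquad t\longmapsto\int_\Omega\mathcal D\tilde\varphi.\]
Then $\mathcal D\tilde\varphi$, computed on $\Omega$, is an $L^2$ function of mean zero on the torus. Fourier series give $u\in W^{1,2}$ with $\mathcal Du=-\mathcal D\tilde\varphi$. By \eqref{energy}, $\psi$ is locally constant on $\Omega$.

The two traces of $u$ on $M$ agree, so $\varphi$ is the difference of the two traces of $\psi$. Thus $\varphi$ is constant. A non-zero constant value would make $[s_1:s_2]$ constant, so $\varphi=0$ and $t=0$. This proves $h^0(L)=2$.

If $M$ is trigonal, Lemma \ref{split} now gives $r=1$ and $g=4$. Conversely, if $g=4$, then $s_2/s_1$ has degree $3$, and Lemma \ref{split} excludes functions of degree $2$.
\end{proof}

\section{Examples of minimal surfaces of prescribed genus and gonality}

In Main Theorem \ref{M2}, (b) clearly implies (a), and (a) implies (c) by Lemma \ref{split} and \eqref{BN}. It remains to deduce (b) from (c). We treat the period condition in 3.1, give the initial surfaces in 3.2, and add handles to them in 3.3. The gonality is estimated in 3.4. The proof is completed in 3.5 for $d\geq4$ and in 3.6 for $d=3$.

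\subsection{Periods}

Fix $m\in\{1,2,3\}$ and put $\zeta=e^{2\pi i/m}$. A \emph{datum} $(M,\sigma,\alpha,\eta)$ consists of a compact Riemann surface of genus at least $2$, an automorphism $\sigma$ of order $m$, and non-zero holomorphic differentials with
\[\sigma^*\alpha=\zeta\alpha,\qquad\sigma^*\eta=\eta,\qquad
\ord_p\alpha=2\ord_p\eta\ \text{ at every zero $p$ of $\alpha$}.\]
Then $\beta=\eta^2/\alpha$ is holomorphic and has no zero in common with $\alpha$. For every $\delta>0$ the triple
\begin{equation}\label{triple}
\bigl(\alpha-\delta^2\beta,\ -i(\alpha+\delta^2\beta),\ 2\delta\eta\bigr)
\end{equation}
satisfies the conditions of Theorem \ref{W}, except possibly the one on periods. Identify $\R^3$ with $\C\times\R$. The real periods of \eqref{triple} are then given by the class
\begin{equation}\label{class}
\bigl([\alpha]-\delta^2[\bar\beta],\ 2\delta\,\Re[\eta]\bigr),
\end{equation}
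which lies in the real vector space
\[\HH=\{a\in H^1(M,\C)\mid\sigma^*a=\zeta a\}\oplus H^1(M,\R)^\sigma.\]

In a holomorphic family of data over a contractible base $S$, we identify the cohomology groups of the fibres and put
\[\Phi=([\alpha],\Re[\eta]):S\longrightarrow\HH.\]
A datum is \emph{regular} if it belongs to a family for which $\Phi$ is a homeomorphism onto an open set.

\begin{lem}\label{period}
Suppose that $\dim_\R S=\dim_\R\HH$. Let $Q\subset S$ be a closed ball such that $\Phi|_Q$ has non-zero Brouwer degree over some point outside $\Phi(\partial Q)$. Then some fibre over $Q$ has a primitive conformal minimal immersion into $\R^3/\Z^3$.
\end{lem}

\begin{proof}
If we divide the second component of \eqref{class} by $2\delta$, the resulting map converges to $\Phi$ uniformly on $Q$ as $\delta\to0$. The degree is stable under uniform perturbation. So for a small fixed $\delta$, the classes \eqref{class} cover a non-empty open set $U\subset\HH$.

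The rotation $R(x,x')=(\zeta x,x')$ of $\C\times\R$ preserves a lattice $\Lambda_0$ isometric to $\Z^3$, because a cube has rotations of orders $2$ and $3$. We have
\[\HH=\{\ell\in\operatorname{Hom}(H_1(M,\Z),\R^3)\mid\ell\circ\sigma_*=R\circ\ell\}.\]
These linear equations are rational with respect to $\Lambda_0$. Hence the $\ell$ with values in $\Lambda_0\otimes\mathbf Q$ are dense in $\HH$. Choose one in $U$, and multiply the corresponding triple \eqref{triple} by a common denominator. Theorem \ref{W} gives an immersion into $\R^3/\Lambda_0$.

Suppose the immersion factors through a covering $p:M\to M''$ with $\deg p>1$. Then the three components of $\ell$ lie in the proper subspace $p^*H^1(M'',\R)$ of $H^1(M,\R)$. The integral endomorphism $p^*p_*$ is $\deg p$ times the orthogonal projection onto this subspace for the Hodge norm, and $\deg p\leq g-1$. The Hodge norms are uniformly equivalent over $Q$, so only finitely many such subspaces arise. Since $m\leq3$, the components of the elements of $\HH$ span $H^1(M,\R)$. It therefore suffices to choose $\ell$ outside finitely many proper subspaces of $\HH$.
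\end{proof}

\subsection{Initial surfaces}

\begin{lem}\label{seed}
Let $m\in\{2,3\}$, and let $\sigma$ be an automorphism of $M$ of order $m$ such that $M/\sigma$ has positive genus. Let $\alpha$ be a holomorphic differential with $\sigma^*\alpha=\zeta\alpha$. Assume that every zero of $\alpha$ is fixed by $\sigma$ and has order $2(m-1)$. Then $(M,\sigma,\alpha,\eta)$ is a regular datum for a general invariant holomorphic differential $\eta$.
\end{lem}

\begin{proof}
A general holomorphic differential on $M/\sigma$ vanishes at no branch point. Its pull-back $\eta$ has order $m-1$ at each fixed point, so we have a datum.

Let $Z$ be the zero set of $\alpha$. By the theorem on period coordinates, the deformations of $(M,\sigma,\alpha)$ that preserve the orders of the zeros and the relation $\sigma^*\alpha=\zeta\alpha$ are parametrized, through $[\alpha]$, by an open subset of the $\zeta$-eigenspace of $H^1(M,Z;\C)$ (see \cite[Section 2]{BCGGM}). Since $\sigma$ fixes $Z$ pointwise and $\zeta\neq1$, this eigenspace maps isomorphically onto that of $H^1(M,\C)$.

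On each deformed surface, let $\eta$ vary among the nearby invariant holomorphic differentials. We again obtain data. The map $\eta\mapsto\Re[\eta]$ is an isomorphism from $H^0(K)^\sigma$ onto $H^1(M,\R)^\sigma$. Hence $\Phi$ is a local homeomorphism.
\end{proof}

For the single genus $g=2d-3$ we need a surface with $m=1$.

\begin{lem}\label{four}
Let $m=1$. The non-hyperelliptic genus $4$ curve $w^3=z^6-1$, with $\alpha=dz/3w^2$ and $\eta=z\alpha$, is a regular datum.
\end{lem}

\begin{proof}
Consider the polynomials $F=w^3+a(z)w+b(z)$ near $w^3-z^6+1$, with $\deg a\leq4$ and $\deg b\leq6$. On the curve $F=0$ put $\alpha=dz/F_w$ and $\eta=z\alpha$. The zeros of $\alpha$ are the three points over $z=\infty$. They are double zeros of $\alpha$ and simple zeros of $\eta$. This is a family of data of real dimension $24=\dim_\R\HH$.

For $l\in\{0,1\}$ and $0\leq j\leq7-2l$, the form $z^jw^{l-5}dz$ on $w^3=z^6-1$ has no residues. Let $e_{j,l}$ be its cohomology class. Differentiating at fixed $z$, we find that the variation $z^jw^l$ of $F$ changes $([\alpha],[\eta])$ by
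\[\tfrac{2-l}{9}\,(e_{j,l},\,e_{j+1,l}).\]

The homology is generated by lifts of loops based at $z=0$ which go around two sixth roots of unity $\xi,\xi'$ in opposite senses. Up to non-zero factors, the corresponding periods of $e_{j,l}$ are
\[(\xi^{j+1}-\xi'^{\,j+1})\,B\!\left(\tfrac{j+1}{6},\tfrac{l-2}{3}\right),\]
where $B$ is the analytically continued Beta function. So $e_{j,l}=0$ exactly when $j=5$ or $j+2l=3$. Moreover, $e_{j,l}$ has eigenvalue $\xi^{j+1}\omega^{l+1}$ under $(z,w)\mapsto(\xi z,\omega w)$, where $\xi^6=\omega^3=1$. Thus the eight classes
\[e_{4,0},\ e_{0,0},\ e_{2,1},\ e_{1,0};\qquad e_{0,1},\ e_{4,1},\ e_{2,0},\ e_{3,1}\]
have distinct characters and form a basis of $H^1(M,\C)$. If $V$ is the span of the first four, the characters show that $\bar V$ is the span of the last four.

Computing $d(z^{j+1}w^{-2})$ gives $e_{6,0}=-\frac13e_{0,0}$ and $e_{7,0}=-e_{1,0}$. Hence the differential of $[\alpha]$ is onto, and its kernel is spanned by the variations $z^3$, $z^5$, $zw$, $1+3z^6$. The differential of $[\eta]$ maps this kernel isomorphically onto $V$. Since $V\cap\bar V=0$, taking real parts is injective on $V$. So $d\Phi$ is invertible.
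\end{proof}

\subsection{Handles}

On $T=\C/(\Z+\tau\Z)$ consider the form
\[\vartheta=c\,(\wp(v)-\wp(\tfrac12))\,dv,\qquad c\neq0.\]
It has a double pole without residue at $0$ and a double zero at $\frac12$. By Legendre's relation its periods are $-cJ$ and $-c(\tau J-2\pi i)$, where $J=J(\tau)$ tends to $\pi^2$ as $\Im\tau\to\infty$. Their ratio $\tau-2\pi i/J$ is non-constant, and is non-real for large $\Im\tau$. So we may fix a ball $W$ of parameters $(\tau,c)$ on which $(\tau,c)\mapsto[\vartheta]$ is injective and the two periods are linearly independent over $\R$. From now on $T$ denotes the torus at the centre of $W$.

\begin{prop}\label{handle}
Let $(M,\sigma,\alpha,\eta)$ be a datum from Lemma \ref{seed} or Lemma \ref{four}, and let $h$ be the genus of $M/\sigma$. Let $q_1,\dots,q_k\in M$ have disjoint free orbits. Form a stable curve $Y$ by attaching a copy of $(T,0)$ at each of the $mk$ points of these orbits.

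Then every neighbourhood of $Y$ in the moduli space of stable curves contains a smooth curve $M'$ which has a primitive conformal minimal immersion into $\R^3/\Z^3$ and is an $m$-sheeted branched cover of a curve of genus $h+k$.
\end{prop}

\begin{proof}
The function $G=\eta/\alpha$ is non-constant, since it has poles at the zeros of $\alpha$. After moving the $q_j$ slightly, we may assume that $\alpha$ and $dG$ do not vanish there.

\smallskip
\emph{Step 1: the surfaces.}
As parameters we take the datum, varying in the family of its lemma, the points $q_j$, and $k$ pairs $(T_j,\vartheta_j)$ from $W$. Consider the map
\[\Phi_0=\Bigl(\Phi,\ \bigl([\vartheta_j],\,\Re(G(q_j)[\vartheta_j])\bigr)_{j=1}^k\Bigr)\]
with values in
\[\HH'=\HH\oplus\bigl(H^1(T,\C)\oplus H^1(T,\R)\bigr)^k.\]
It is locally injective. Indeed, $\Phi$ determines the datum, and $[\vartheta_j]$ determines $(T_j,\vartheta_j)$. Then $\Re(G(q_j)[\vartheta_j])$ determines $G(q_j)$, and hence $q_j$. The parameter space and $\HH'$ have the same real dimension. So on a small closed ball $Q$ about the initial parameters, $\Phi_0$ has degree $\pm1$ over the image of the centre.

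Choose coordinates $z$ centred at $q_j$ and $s$ centred at $0\in T_j$, holomorphic in the parameters, with $\alpha=dz$ and $\vartheta_j=d(1/s)$. Fix a small $\rho>0$ such that $G$ is injective on $|z|\leq\rho$ for all parameters in $Q$. Join $T_j$ to $M$ by the neck
\[\{zs=\varepsilon,\ |z|<\rho,\ |s|<\rho\}.\]
Transport this construction by $\sigma$ to the other points of the orbit. We get a holomorphic family of curves $M'$ on which $\sigma$ acts. They are nodal for $\varepsilon=0$.

For $\varepsilon\neq0$ the curve $M'$ is smooth, and $M'/\sigma$ has genus $h+k$. On the neck we have $\alpha=\varepsilon\vartheta_j$. Hence $\alpha$ extends to a holomorphic differential $\alpha'$ on $M'$, equal to $\zeta^l\varepsilon\vartheta_j$ on the handle at $\sigma^l(q_j)$. It satisfies $\sigma^*\alpha'=\zeta\alpha'$. Its zeros are those of $\alpha$, together with one double zero on each handle.

\smallskip
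\emph{Step 2: the differential $\eta'$.}
Choose points $a_1,\dots,a_h$ of $M$, away from the necks and holomorphic in the parameters, at which evaluation gives an isomorphism $H^0(K)^\sigma\cong\C^h$. If $m=1$, let $a_1,a_2$ be two of the three zeros of $\alpha$. This is possible because $M$ is not hyperelliptic.

The invariant sections of the dualizing sheaves form a holomorphic vector bundle of rank $h+k$, also across $\varepsilon=0$. At $\varepsilon=0$ such a section is determined by an element of $H^0(M,K)^\sigma$ and a multiple of $dv$ on each $T_j$. Thus for small $\varepsilon$ there is a unique invariant section $\eta'$ which agrees with $\eta$ at the $a_i$ and vanishes at the points $\frac12\in T_j$. It is holomorphic in all parameters. At $\varepsilon=0$ it equals $\eta$ on $M$ and $0$ on the tori.

Near a node write $\eta'=F(z,s)\,dz/z$ with $F$ holomorphic. Since $F(0,s)=0$, we have $F=zF_1$. Therefore
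\[\eta'=F_1(z,s)\,dz=\varepsilon F_1(\varepsilon/s,s)\,\vartheta_j,\qquad F_1(0,0)=G(q_j).\]
So $\eta'/\varepsilon$ converges on $T_j\setminus\{0\}$ to a form with at most a double pole at $0$. This form has no residue, as it has no other pole, so it equals $G(q_j)\vartheta_j$ plus a multiple of $dv$. It vanishes at $\frac12$, so that multiple is zero. We have shown that, as $\varepsilon\to0$,
\begin{equation}\label{limit}
\eta'\to\eta\ \text{ on }M,\qquad \eta'/\varepsilon\to G(q_j)\,\vartheta_j\ \text{ on }T_j,
\end{equation}
locally uniformly away from the nodes and uniformly over $Q$.

\smallskip
\emph{Step 3: $(M',\sigma,\alpha',\eta')$ is a datum for small $\varepsilon\neq0$.}
Consider first the old zeros of $\alpha'$. If $m>1$, invariance gives $\ord\eta'\geq m-1$ there, and \eqref{limit} gives equality.

If $m=1$, the form $\eta'^2/\alpha'$ is holomorphic except possibly at the third zero of $\alpha$. Near that point write $\alpha'=t^2dt$ and $\eta'=(c_0+c_1t+\cdots)\,dt$. The residue theorem gives $c_0c_1=0$, and \eqref{limit} gives $c_1\neq0$. So $\eta'$ vanishes at all three old zeros, and these zeros are simple by \eqref{limit}.

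Next suppose that $\eta'$ has a multiple zero at $\frac12\in T_j$. Then $G'=\eta'/\alpha'$ is holomorphic on the genus one piece $\Sigma$ of $M'$ cut off by the circle $|z|=\rho$. Choose $\kappa>0$, uniformly over $Q$, with $|G-G(q_j)|\geq2\kappa$ on this circle. For small $\varepsilon$, \eqref{limit} gives
\[|G'-G|<\kappa\ \text{ on }|z|=\rho,\qquad |G'-G(q_j)|<\kappa\ \text{ on }|s|=\rho.\]
By the argument principle, $G'$ takes each value in the disc of radius $\kappa$ about $G(q_j)$ exactly once on $\Sigma$. By the maximum principle, it maps $T_j\setminus\{|s|\leq\rho\}$ into that disc. This embeds a surface of genus one in the plane, which is impossible. Hence $\eta'$ has simple zeros at the new zeros of $\alpha'$.

\smallskip
\emph{Step 4: the periods.}
Using cycles that avoid the necks, we identify the space $\HH$ of $M'$ with $\HH'$. Divide the handle components of $([\alpha'],\Re[\eta'])$ by $\varepsilon>0$. By \eqref{limit}, the resulting map converges to $\Phi_0$ uniformly on $Q$. So Lemma \ref{period} applies for every small $\varepsilon>0$. Since $Q$ and $\varepsilon$ may be taken as small as we like, the proposition follows.
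\end{proof}

\subsection{Gonality}

For a point $x$ of a compact Riemann surface $C$, put
\[\mu(C,x)=\min_u\,(2\deg u-\mult_xu).\]
Here $u$ runs over the non-constant maps $C\to\PP$, and $\mult_xu$ is the local degree at $x$. We have $\mu=1$ in genus $0$ and $\mu=2$ in genus $1$. If the fibre of $u$ through $x$ is $ix+D$ with $x\notin D$, then
\begin{equation}\label{fibre}
2\deg u-\mult_xu=i+2\deg D.
\end{equation}

\begin{lem}\label{spine}
Let $Y_0$ be obtained by attaching pointed curves $(C_1,x_1),\dots,(C_n,x_n)$ of positive genus, $n\geq2$, at distinct points of $\PP$. If
\[\sum_i\bigl(\mu(C_i,x_i)-1\bigr)\geq2d-3,\]
then the stable model of $Y_0$ is not a limit of smooth curves of gonality less than $d$.
\end{lem}

\begin{proof}
Otherwise, by \cite{EH}, $Y_0$ carries a crude limit linear series of dimension $1$ and degree $d-1$. This means that each component carries a pencil of degree $d-1$, possibly with base points, with the following property. At each node, the vanishing orders $a_0<a_1$ on $C_i$ and $b_0<b_1$ on $\PP$ satisfy
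\[a_0+b_1\geq d-1,\qquad a_1+b_0\geq d-1.\]
The pencil on $C_i$ defines a map of degree at most $d-1-a_0$, with local degree $a_1-a_0$ at $x_i$. Hence
\[\mu(C_i,x_i)\leq2(d-1)-a_0-a_1\leq b_0+b_1.\]
The Wronskian of the pencil on $\PP$ vanishes to order $b_0+b_1-1$ at this node. It has only $2d-4$ zeros in all, a contradiction.
\end{proof}

The next lemma is a pointed form of the usual Castelnuovo--Severi argument.

\begin{lem}\label{CS}
Let $\sigma$ be an automorphism of $C$ of order $m>1$ with $\nu$ fixed points, one of which is $x$. Let $\bar x$ be the image of $x$ in $C/\sigma$. Then
\[\mu(C,x)\geq\min\{\nu-1,\ m\,\mu(C/\sigma,\bar x)\}.\]
\end{lem}

\begin{proof}
If $u$ is invariant, its degree and its local degree at $x$ are $m$ times those of the induced function on $C/\sigma$. Otherwise, compose $u$ with a M\"obius map so that it is finite at the fixed points. The non-zero function $u-u\circ\sigma$ has at most $2\deg u$ poles. It vanishes at all fixed points, and to order at least $\mult_xu$ at $x$. So $2\deg u\geq\nu-1+\mult_xu$.
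\end{proof}

For $m=3$ the initial surface will be glued from two of the following curves.

\begin{lem}\label{pieces}
Let $m=3$ and $n\geq1$. For each row of the table there are a curve $C$, an automorphism $\sigma$ of order $3$, a fixed point $o$, and a differential $\alpha$, holomorphic outside $o$, with the listed invariants. Moreover $\sigma^*\alpha=\zeta\alpha$, and every zero of $\alpha$ is fixed by $\sigma$ and has order $4$.
\[\begin{array}{c|cccc}
&\text{genus of }C&\text{genus of }C/\sigma&\ord_o\alpha&\mu(C,o)\\ \hline
\mathrm{I}&5&1&0&\geq6\\
\mathrm{II}_n&2n&0&-2&\geq3\\
\mathrm{III}_n&2n+4&1&-2&\geq5
\end{array}\]
\end{lem}

\begin{proof}
In each case $C$ is a triple cover $y^3=\phi$, with $\sigma^*y=\zeta y$ and $\alpha=y\,dv$. The base is either $\PP$, with coordinate $v$ and $o=\infty$, or an elliptic curve $E$ with holomorphic differential $dv$. Below, $P$ and $N$ are disjoint reduced effective divisors not containing $o$. We use the same letter for a branch point and its preimage. The form $\alpha$ has order $4$ on $P$ and order $0$ on $N$, and the genera follow from the Riemann--Hurwitz formula.

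\smallskip
\emph{Case} $\mathrm{II}_n$. On $\PP$ take $\dv\phi=2(P-N+o)$, with $\deg P=n$ and $\deg N=n+1$. At $o$ the orders of $y$ and $dv$ are $2$ and $-4$. Lemma \ref{CS} gives $\mu\geq\min\{2n+1,3\}=3$.

\smallskip
\emph{Case} $\mathrm{III}_n$. On $E$ take $\dv\phi=2(P-N-2o)$, with $\deg P=n+2$ and $\deg N=n$, where the class of $P-N-2o$ has order exactly $2$. On $C$,
\[\dv(dv)=2(P+N+o),\qquad\dv\alpha=4P-2o,\qquad\dv(dv/y)=4N+6o.\]
Lemma \ref{CS} gives $\mu\geq\min\{2n+2,6\}$, which is enough for $n\geq2$.

Let $n=1$. By \eqref{fibre}, we must show that $h^0(4o)=1$ and that $h^0(2o+p)=1$ for all $p\in C$. The spaces
\[H^0(E,N+2o)\,dv/y,\qquad H^0(E,P-o)\,\alpha,\qquad\C\,dv\]
consist of holomorphic differentials. The first contains forms of orders $0$ and $3$ at $o$. The second contains one of order $1$, and the third one of order $2$. By Riemann--Roch, $h^0(4o)=1$.

Let $\psi$ be a function on $E$ with divisor $2o+o'-P$. Then $o'\neq N$, because $P\not\sim N+2o$. The common zero divisor of $dv$, $dv/y$ and $\psi\alpha$ is therefore exactly $2o$. So $|K-2o|$ has no base points, and $h^0(2o+p)=1$.

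\smallskip
\emph{Case} $\mathrm I$. On $E$ take $\dv\phi=2(P-N-o)$, with $\deg P=2$ and $\deg N=1$, where $P-N-o$ has order exactly $2$ and $P\not\sim2o$. On $C$,
\[\dv(dv)=2(P+N+o),\qquad\dv\alpha=4P,\qquad\dv(dv/y)=4N+4o.\]
By \eqref{fibre}, we must show that $h^0(5o)=1$, that $h^0(3o+p)=1$ for all $p$, and that $C$ has no function of degree $3$.

On $E$, let $\chi$ have polar divisor $N+o$, and let $\psi$ have divisor $o+o'-P$. Our assumptions give $o'\neq o$ and $o'\neq N$. The holomorphic differentials
\[\alpha,\quad\chi\,dv/y,\quad dv,\quad\psi\alpha,\quad dv/y\]
have orders $0,1,2,3,4$ at $o$, so $h^0(5o)=1$. The common zero divisor of the last two is exactly $3o$, so $h^0(3o+p)=1$.

Finally, $L=\OO_C(2P)$ satisfies $L^2=K$. It has no base points, since $\dv y=2P-2N-2o$. As $3$ does not divide $4$, Lemma \ref{split} excludes functions of degree $3$.
\end{proof}

\subsection{The case $d\geq4$}

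Let $g\geq2d-3$. In each of three cases we choose a datum and points $q_1,\dots,q_k$ depending on a small $\lambda>0$. Let $Y_\lambda$ be the stable curve of Proposition \ref{handle}. As $\lambda\to0$, the $mk$ attaching points come together and separate again on a new rational component. So $Y_\lambda$ tends to the stable model of a curve $Y_0$ as in Lemma \ref{spine}. Each of the $mk$ tori contributes $1$ to the sum in that lemma.

\smallskip
(i) \emph{$g=2d-3$.} Take $m=1$, the datum of Lemma \ref{four}, and $k=g-4$. Choose $x\in M$ which is neither a Weierstrass point nor a ramification point of a pencil of degree $3$. This is possible because a non-hyperelliptic curve of genus $4$ has at most two such pencils. By \eqref{fibre}, $\mu(M,x)\geq5$.

Put $q_j=j\lambda$ in a coordinate centred at $x$. Then $Y_0$ consists of $\PP$, $(M,x)$ and $k$ tori. The sum is at least $4+k=2d-3$.

\smallskip
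(ii) \emph{$d$ is even and $g\geq2d-2$.} Take $m=2$, $k=d-3$ and $n=g-2d+5\geq3$. Let $\phi$ be a function on an elliptic curve with $n$ simple zeros and $n$ simple poles. Let $M$ be the double cover $y^2=\phi$, and put $\alpha=y\,dv$. Then $M$ has genus $n+1$, and Lemma \ref{seed} applies. At a fixed point $x$, Lemma \ref{CS} gives $\mu(M,x)\geq\min\{2n-1,4\}=4$.

Put $q_j=j\lambda$ in a coordinate centred at $x$ which linearizes $\sigma$. Then $Y_\lambda$ has genus $n+1+2k=g$. The sum is at least $3+2k=2d-3$, and $h+k=d-2$.

\smallskip
(iii) \emph{$d=3e$ with $e\geq3$, and $g\geq2d-2$.} Take $m=3$. Let $(C_1,o_1,\alpha_1)$ be of type I in Lemma \ref{pieces}. Choose $(C_2,o_2,\alpha_2)$ and $k$ according to the parity of $g$, with $n\geq1$:
\[\begin{array}{c|cccc}
g&C_2&k&h+k&\text{lower bound for the sum}\\ \hline
2d-4+2n&\mathrm{II}_n&2e-3&2e-2&5+2+3k=2d-2\\
2d-3+2n&\mathrm{III}_n&2e-4&2e-2&5+4+3k=2d-3
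\end{array}\]
There are coordinates $z$ centred at $o_1$ and $s$ centred at $o_2$ with
\[\alpha_1=dz,\qquad\alpha_2=d(1/s),\qquad\sigma^*z=\zeta z,\qquad\sigma^*s=\zeta^{-1}s.\]
Join $C_1$ and $C_2$ by the neck $zs=\lambda$, and call the result $M$. The automorphisms glue, and so do $\alpha_1$ and $\lambda\alpha_2$. Lemma \ref{seed} applies to $M$.

Put $q_j$ at $z=j\sqrt\lambda$ on the neck. Then $Y_0$ consists of $\PP$, $(C_1,o_1)$, $(C_2,o_2)$ and $3k$ tori. Its genus is $g$, and the sum is bounded as in the table.

\smallskip
In all three cases, Lemma \ref{spine} shows that the stable model of $Y_0$ lies outside the closure of the locus of smooth curves of gonality less than $d$. The same then holds for $Y_\lambda$ when $\lambda$ is small. Fix such a $\lambda$. Proposition \ref{handle} gives a curve $M'$ of genus $g$ and gonality at least $d$, with a primitive conformal minimal immersion into $\R^3/\Z^3$.

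It remains to bound the gonality from above. In case (i) it is at most $d$ by \eqref{BN}. In cases (ii) and (iii), $M'$ is an $m$-sheeted cover of a curve of genus $2d/m-2$, and that curve has gonality at most $d/m$ by \eqref{BN}. So $M'$ has gonality exactly $d$.

\subsection{The case $d=3$}

A curve with functions of degrees $2$ and $3$ is birational to a curve of bidegree $(2,3)$, and so has genus at most $2$. It is therefore enough to find, for each $r\geq1$, a minimal surface of genus $3r+1$ in $\R^3/\Z^3$ which has a function of degree $3$.

\smallskip
(i) \emph{$r=2$.} Let $\phi$ be a function on an elliptic curve with divisor $P-N$, where $P$ and $N$ are disjoint and reduced of degree $3$. The curve $y^3=\phi$ has genus $7$, and $\alpha=y^2dv$ has divisor $4P$. Apply Lemma \ref{seed} with $m=3$ and $\sigma^*y=\zeta^2y$.

On every member of the resulting family, $\dv\alpha=4P$ and $\dv\eta=2P+2N$. Hence $2(P-N)\sim0$ throughout the family. On the initial curve $P-N=\dv y$, so $P\sim N$ on every member by continuity. Thus every member has a function of degree $3$, and Lemma \ref{period} gives the immersion.

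\smallskip
(ii) \emph{$r=1$.} On the genus $4$ curve $M_4:w^3=z-z^5$ take
\[\Psi=\bigl(1-z^2,\,-i(1+z^2),\,2z\bigr)\frac{dz}{w^2}.\]
Up to normalization, these are the known Weierstrass data of the I-WP surface. The three differentials are holomorphic and have no common zero. We check the periods. For $j=0,1,2$ put
\[I_j=\int_0^1z^j(z-z^5)^{-2/3}\,dz=\tfrac14B\!\left(\tfrac{3j+1}{12},\tfrac13\right).\]
The substitution $z\mapsto(1-z)/(1+z)$ gives $I_0-I_2=2I_1$. The reflection formula for the Gamma function gives $I_0/I_2=\cot(\pi/12)=2+\sqrt3$. Hence
\[\int_0^1\Psi=2I_1\,(1,-i\sqrt3,1)\in2I_1\,\Z[e^{2\pi i/3}]^3.\]
The automorphism $(z,w)\mapsto(iz,-iw)$ permutes the components of $\Psi$ up to sign, and a change of sheet multiplies $\Psi$ by a cube root of unity. The lifts of the four segments from $0$ to $\pm1,\pm i$ form a graph whose complement is a disc. So all periods lie in $2I_1\Z[e^{2\pi i/3}]^3$, and their real parts lie in $I_1\Z^3$. Thus $\Psi/I_1$ defines a conformal minimal immersion $M_4\to\R^3/\Z^3$.

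\smallskip
(iii) \emph{$r\geq3$.} We first find at most six permutations of $\{1,\dots,r\}$ with the following properties. Each is a product of disjoint $3$-cycles, they contain $r-1$ such cycles in all, their product is the identity, and they generate a transitive group.

For odd $r$, consider the chain $(1\,2\,3),(3\,4\,5),\dots,(r-2\ \,r-1\ \,r)$. Let $a$ be the product of its odd-numbered terms and $b$ the product of its even-numbered terms. Take $a,a^{-1},b,b^{-1}$.

For even $r$, define $a$ and $b$ in the same way from the chain $(4\,5\,6),(6\,7\,8),\dots,(r-2\ \,r-1\ \,r)$, which is empty if $r=4$. Then $b$ fixes $1,2,3,4$. Take
\[(1\,2\,3)\,b,\quad(1\,3\,4)\,b^{-1},\quad(2\,4\,3),\quad a,\quad a^{-1}.\]

By Riemann's existence theorem, these permutations define a connected cover of the $z$-sphere of degree $r$, branched only over some of the six branch values of $z:M_4\to\PP$. Its total ramification is $2r-2$, so it has genus $0$. It is therefore given by a rational function $z=u(t)$.

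Let $M$ be the smooth model of $w^3=u(t)-u(t)^5$. The degree $3$ function $t$ on $M$ is branched exactly over those preimages of the six values at which $u$ is unramified. Their number is $6r-3(r-1)=3r+3$, so $M$ is connected and has genus $3r+1$. The natural map $M\to M_4$ has degree $r$, and it is unramified by the Riemann--Hurwitz formula. Composing it with the immersion in (ii) gives the required surface.

\smallskip
This completes the proof of Main Theorem \ref{M2}.

\begin{thebibliography}{99}

\bibitem{ACGH} E. Arbarello, M. Cornalba, P. A. Griffiths and J. Harris, \emph{Geometry of algebraic curves, Vol. I}, Springer, 1985.

\bibitem{AP} C. Arezzo and G. P. Pirola, \emph{On the existence of periodic minimal surfaces}, J. Algebraic Geom. \textbf{8} (1999), 765--785.

\bibitem{BCGGM} M. Bainbridge, D. Chen, Q. Gendron, S. Grushevsky and M. M\"oller, \emph{Strata of $k$-differentials}, arXiv:1610.09238.

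\bibitem{BP} F. Bastianelli and G. P. Pirola, \emph{Subcanonical points on projective curves and triply periodic minimal surfaces in the Euclidean space}, arXiv:1402.1653.

\bibitem{Bu} A. Bud, \emph{Maximal gonality on strata of differentials and uniruledness of strata in low genus}, arXiv:2008.02183.

\bibitem{EH} D. Eisenbud and J. Harris, \emph{Limit linear series: basic theory}, Invent. Math. \textbf{85} (1986), 337--371.

\bibitem{HM} O. Hijazi and S. Montiel, \emph{A holographic principle for the existence of parallel spinor fields and an inequality of Shi--Tam type}, arXiv:1502.04859.

\bibitem{HMZ} O. Hijazi, S. Montiel and X. Zhang, \emph{Dirac operator on embedded hypersurfaces}, arXiv:math/0012262.

\bibitem{Ka} H. Karcher, \emph{The triply periodic minimal surfaces of Alan Schoen and their constant mean curvature companions}, Manuscripta Math. \textbf{64} (1989), 291--357.

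\bibitem{KZ} M. Kontsevich and A. Zorich, \emph{Connected components of the moduli spaces of Abelian differentials with prescribed singularities}, Invent. Math. \textbf{153} (2003), 631--678.

\bibitem{KS} R. Kusner and N. Schmitt, \emph{The spinor representation of minimal surfaces}, arXiv:dg-ga/9512003.

\bibitem{LR} F. J. L\'opez and A. Ros, \emph{On embedded complete minimal surfaces of genus zero}, J. Differential Geom. \textbf{33} (1991), 293--300.

\bibitem{Me} W. H. Meeks III, \emph{The theory of triply periodic minimal surfaces}, Indiana Univ. Math. J. \textbf{39} (1990), 877--936.

\bibitem{Pi} G. P. Pirola, \emph{The infinitesimal variation of the spin abelian differentials and periodic minimal surfaces}, Comm. Anal. Geom. \textbf{6} (1998), 393--426.

\bibitem{Sc} I. Schwarz, \emph{Brill--Noether theory for cyclic covers}, arXiv:1603.05084.

\bibitem{Sh1} T. Shoda, \emph{New components of the moduli space of minimal surfaces in $4$-dimensional flat tori}, arXiv:math/0408052.

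\bibitem{Sh2} T. Shoda, \emph{Trigonal minimal surfaces in flat tori}, Pacific J. Math. \textbf{232} (2007), 401--422; arXiv:math/0703622.

\bibitem{Tr} M. Traizet, \emph{On the genus of triply periodic minimal surfaces}, J. Differential Geom. \textbf{79} (2008), 243--275.

\end{thebibliography}
\end{document}
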